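# A short proof of the Chirvasitu–Kanda–Smith theorem on normal extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu, Kanda and Smith construct 4-dimensional Artin–Schelter regular algebras from 3-dimensional ones by turning one defining relation into a normal element $\Omega$. The hard part of their theorem is that $\Omega$ is not a zero-divisor. We prove this by one elementary induction on degree, without constructing a resolution over the new algebra. The induction computes the annihilator of $\Omega$ for all values of the parameters, so it also serves for the converse implications. It does not need the twisting matrix to be diagonal.

## 1. Introduction

### Setting

Let $k$ be any field. A connected graded $k$-algebra $B$ is *AS-regular of dimension $d$* if it has global dimension $d$, and $\operatorname{Ext}^i_B(k,B)$ is $k(\ell)$ for $i=d$ and zero otherwise. No noetherian or growth condition is imposed. An element is *regular* if it is neither a left nor a right zero-divisor. We write $h_B(t)$ for the Hilbert series of $B$.

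Let $T=k\langle x_1,\dots,x_n\rangle$ with $\deg x_i=1$, and let $V=T_1$. Elements of $GL(V)$ act on $T$ as algebra automorphisms. Fix $m\ge2$, $Q\in GL(V)$, and a *$Q$-twisted superpotential* $w\in T_{m+1}$. This means that
$$
w=\sum_i x_if_i=\sum_i f_i\,Q(x_i) \tag{1.1}
$$
with $f_i\in T_m$. Write $f_i=\sum_jM_{ij}x_j$, and put
$$
I=(f_1,\dots,f_n),\qquad A=T/I.
$$
**Throughout, $A$ is assumed to be AS-regular of dimension 3.**

Fix $\varphi\in GL(V)$ with $\varphi(x_1)=Q(x_1)$, and define
$$
D=T\big/\big(f_i,\ \ x_if_1-f_1\varphi(x_i)\ :\ 2\le i\le n\big).
$$
Let $\Omega$ be the image of $f_1$ in $D$, so that $D/(\Omega)=A$. Renumbering the generators lets any $f_i$ play the role of $f_1$.

**Theorem A** (Chirvasitu–Kanda–Smith [CKS, Theorems 1.1 and 3.5]). *Suppose that $Q(x_i)=q_ix_i$ and $\varphi(x_i)=p_ix_i$ for all $i$, with $p_1=q_1$. The following are equivalent.*

1. *$D$ is AS-regular of dimension 4.*
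2. *$\Omega M_{ij}=q_1^{-1}p_ip_jM_{ij}\Omega$ in $D$ for all $i,j$.*
3. *$q_1=p_ip_jp_{l_1}\cdots p_{l_{m-1}}$ for all $i,j$ and every word $x_{l_1}\cdots x_{l_{m-1}}$ appearing in $M_{ij}$.*
4. *$\varphi(w)=q_1w$.*

*If these conditions hold, then $\Omega$ is a regular normal element. In that case $D$ is noetherian if and only if $A$ is, has finite Gelfand–Kirillov dimension if and only if $A$ does, and is a domain if $A$ is.*

### Previous work

As reported in [CKS, §1.6], Cassidy [Ca] had earlier proved an analogous result, with no restriction on $Q$, for the two types of $A$ of finite Gelfand–Kirillov dimension. He treated the two types separately. Gaddis and Keeler [GK], following the techniques of [CKS], have recently studied normal extensions of several families of quiver algebras.

To my knowledge, the only existing proof of Theorem A in full generality is that of [CKS, §4]. Its main implication is (2) ⇒ (1), which has four steps:

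- construct a candidate resolution of ${}_Dk$ from two block matrices;
- check, in four cases, that it is a complex;
- prove a conditional vanishing statement for its third homology;
- use Euler characteristics to run a simultaneous induction on that homology, the annihilator of $\Omega$, and the Hilbert series of $D$.

There are also related criteria for a central element of degree one to be regular [LSV, CS]. The general criterion of Cassidy and Shelton [CS] is again proved by building a candidate resolution over the extension. We do not use these criteria.

### What is new

We replace the four steps above by Lemma 2, whose proof uses only sums and products of ideals. The lemma needs none of the conditions (1)–(4), and it leads to the following stronger result.

**Theorem B.** *Let $Q,\varphi\in GL(V)$ be as in the setting, not necessarily diagonal. Then $\Omega$ is normal, and:*

**(i)** *The annihilator $K=\{a\in D:\Omega a=0\}$ is the two-sided ideal generated by the elements $\varphi(f_i)-f_i$, $1\le i\le n$. In particular, $K$ vanishes in degrees less than $m$.*

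**(ii)** *The following are equivalent:*

- **(a)** *$D$ is AS-regular of dimension 4;*
- **(b)** *$\Omega$ is regular;*
- **(c)** *$\varphi(w)=\lambda w$ and $\varphi(x_1)=\lambda x_1$ for some $\lambda\in k^\times$.*

Lemma 2 is motivated by the classical principle that a deformation is flat when the syzygies among its relations lift. The same principle underlies PBW theorems such as [CS]. The lifted syzygy (3.1) is a twisted, homogeneous form of the inhomogeneous potentials used by Berger and Taillefer [BT]. The implication (b) ⇒ (a) is the standard change-of-rings argument, and the Hilbert series comparison in (a) ⇒ (b) is adapted from [CKS, §4.1]. Both are proved below. No result of [CKS] is assumed.

## 2. What we need about $A$

We use two standard facts about the minimal graded free resolution $F_\bullet$ of the left module $k$ over $B=T/L$, where $L\subseteq T_{\ge2}$ is a graded ideal. See [ATV, §2] and [SZ, Proposition 3.1].

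**(F1)** The length of $F_\bullet$ is the global dimension of $B$. We have $F_0=B$ and $F_1=B(-1)^n$. A minimal set of homogeneous generators of $L$ gives a basis of $F_2$, and the basis element for a relation $\sum_ja_jx_j$ maps to $(a_1,\dots,a_n)\in F_1$.

**(F2)** If $B$ is AS-regular of dimension $d$, then every $F_i$ has finite rank, and $F_i$ has as many generators in degree $j$ as $F_{d-i}$ has in degree $\ell-j$. The symmetry holds because the dual of $F_\bullet$ is a shifted minimal resolution of the right module $k$.

**Lemma 1.** *We have $n\ge2$, the $f_i$ are linearly independent, and*
$$
1/h_A=1-nt+nt^m-t^{m+1}.
$$
*Moreover, for $u_1,\dots,u_n\in T$,*
$$
\sum_iu_if_i\in IV\quad\Longrightarrow\quad\text{there is } c\in T\text{ with } u_i\in cx_i+I\text{ for all } i. \tag{2.1}
$$

*Proof.* The algebra $k[x]/(x^m)$ has infinite global dimension, so $n\geq2$. By (F2), $F_3=A(-\ell)$ and $F_2=A(1-\ell)^n$. By (F1), the $f_i$ are therefore independent and $\ell=m+1$. This gives $h_A$.

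The map $F_2\to F_1$ is $u\mapsto uM$ on row vectors, where $M=(M_{ij})$. Since $\sum_iu_if_i=\sum_j(uM)_jx_j$ in the free algebra $T$, a row $u\in T^n$ represents an element of the kernel exactly when $\sum_iu_if_i\in IV$. This kernel is isomorphic to $A(-m-1)$, so any nonzero element of it of degree $m+1$ generates it. By (1.1), the row $(x_1,\dots,x_n)$ is such an element. ∎

## 3. The annihilator of $\Omega$

Adjoin a variable $z$ of degree $m$ to stand for $\Omega$. That is, form the skew polynomial ring
$$
S=\bigoplus_{j\ge0}z^jT,\qquad az=z\varphi(a).
$$
Extend $\varphi$ to $S$ by $\varphi(z)=z$. Then $az=z\varphi(a)$ for all $a\in S$, and $z$ is regular and normal in $S$. Put
$$
r_1=f_1-z,\qquad r_i=f_i\quad(i\ge2),\qquad J=(r_1,\dots,r_n)\subseteq S.
$$
Setting $z=0$ is a homomorphism $S\to T$ with kernel $zS$. It maps $J$ onto $I$, so $I\subseteq J+zS$.

Eliminating $z=f_1$ from $S/J$ gives the defining relations of $D$, together with $x_1f_1=f_1Q(x_1)$. By (1.1), this last relation follows from $f_2=\dots=f_n=0$. Hence
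$$
D=S/J,
$$
and $\Omega$ is normal because it is the image of $z$.

Since $x_1z=zQ(x_1)$, the identity (1.1) lifts to $S$:
$$
\rho:=w-x_1z=\sum_ix_ir_i=\sum_ir_i\,Q(x_i)\ \in\ JV. \tag{3.1}
$$

**Lemma 2.** $J\cap zS=zJ+Jz$.

*Proof.* The graded ideal $N=zJ+Jz$ is contained in $J\cap zS$. Conversely, let $a\in J\cap zS$ be homogeneous, and assume the lemma holds in lower degrees.

From $S=k+SV+Sz$ and $S=T+zS$ we get
$$
J=\sum_iSr_i+JV+Jz=\sum_iTr_i+JV+N.
$$
So $a\in\sum_iu_ir_i+JV+N$ for some $u_i\in T$. Setting $z=0$ gives $\sum_iu_if_i\in IV$. By (2.1), there is $c\in T$ with $u_i\in cx_i+J+zS$ for all $i$. Therefore
$$
\sum_iu_ir_i\ \in\ c\rho+\sum_iJr_i+zJ\ \subseteq\ JV+N,
$$
because $\rho\in JV$ and $r_i\in SV+Sz$.

Thus $a\in\sum_jb_jx_j+N$ for some $b_j\in J$ of degree $\deg a-1$. Set $z=0$ once more. Since $T$ is free, every $b_j$ maps to $0$, so $b_j\in J\cap zS$. By induction $b_j\in N$, and hence $a\in N$. ∎

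**Proof of Theorem B(i).** As $Jz=z\varphi(J)$, Lemma 2 says that, for $a\in S$,
$$
za\in J\iff a\in J+\varphi(J).
$$
So $K=(J+\varphi(J))/J$. This ideal is generated by the elements $\varphi(r_i)-r_i=\varphi(f_i)-f_i$. ∎

Each graded piece of $J$ is finite-dimensional, so $\varphi(J)\subseteq J$ forces $\varphi(J)=J$. In that case $az=z\varphi(a)\in J$ also implies $a\in J$. Hence
$$
\Omega\text{ is regular}\iff K=0\iff\varphi(J)\subseteq J. \tag{3.2}
$$

## 4. Proof of Theorem B(ii)

Since $\rho=w-x_1z$, condition (c) says exactly that $\rho$ is an eigenvector of $\varphi$.

**(c) ⇒ (b).** We have $\sum_i\varphi(x_i)\varphi(r_i)=\lambda\sum_ix_ir_i$. The multiplication map $V\otimes S_m\to S_{m+1}$ is injective, because $S_m=T_m\oplus kz$. The $\varphi(x_i)$ form a basis of $V$, so each $\varphi(r_i)$ is a linear combination of the $r_j$. Now apply (3.2).

**(b) ⇒ (c).** By (3.2), $\varphi$ preserves $J$, and hence preserves $J_m$, the span of the $r_i$. So $\varphi(\rho)=\sum_iu_ir_i$ with $u_i\in V$. By (3.1), $\varphi(\rho)$ also lies in $JV$. Setting $z=0$ gives $\sum_iu_if_i\in IV$. The degree-one part of (2.1) now gives $u_i=\lambda x_i$ for a single scalar $\lambda$. Thus $\varphi(\rho)=\lambda\rho$.

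**(b) ⇒ (a).** For any graded left $D$-module $X$ there is a change-of-rings spectral sequence [CE, XVI.5]
$$
\operatorname{Ext}^i_A\big(k,\operatorname{Ext}^j_D(A,X)\big)\Longrightarrow\operatorname{Ext}^{i+j}_D(k,X).
$$
Its terms vanish for $i>3$. They also vanish for $j>1$, by the resolution
$$
0\to D(-m)\xrightarrow{\ \cdot\,\Omega\ }D\to A\to0.
$$
So $D$ has global dimension at most 4, by (F1).

Now take $X=D$. The same resolution shows that $\operatorname{Hom}_D(A,D)=0$, and that $\operatorname{Ext}^1_D(A,D)$ is $(D/\Omega D)(m)$ with its left action twisted by the automorphism induced by $\varphi^{-1}$. As a left $A$-module this is isomorphic to $A(m)$. Hence
$$
\operatorname{Ext}^{i+1}_D(k,D)\cong\operatorname{Ext}^i_A(k,A)(m)
$$
for all $i$, and (a) follows.

**(a) ⇒ (b).** The exact sequence
$$
0\to K(-m)\to D(-m)\xrightarrow{\ \Omega\,\cdot\ }D\to A\to0
$$
gives $(1-t^m)h_D=h_A-t^mh_K$. By part (i), $t^mh_K$ is divisible by $t^{2m}$. So $1/h_D$ is congruent modulo $t^{2m}$ to
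$$
P:=(1-t^m)/h_A=1-nt+(n-1)t^m+(n-1)t^{m+1}-nt^{2m}+t^{2m+1},
$$
and it equals $P$ if and only if $K=0$.

A minimal set of relations for $D$ consists of $n-1>0$ relations of degree $m$ and some number $s\ge0$ of relations of degree $m+1$. By (F1) and (F2),
$$
1/h_D=1-nt+(n-1)t^m+st^{m+1}-nt^{\ell-1}+t^\ell,
$$
and the multiset of degrees of these relations is invariant under $j\mapsto\ell-j$.

If $s=0$, then $\ell=2m$, so the coefficient of $t^{m+1}$ in $1/h_D$ is at most $0$. As $m+1<2m$, this contradicts the congruence with $P$. So $s>0$, and the symmetry forces $\ell=2m+1$ and $s=n-1$. Thus $1/h_D=P$ and $K=0$, and $\Omega$ is regular by (3.2). ∎

## 5. Proof of Theorem A

Here $\varphi(x_1)=q_1x_1$, so condition (c) is condition (4). By Theorem B, conditions (1) and (4) are each equivalent to the regularity of the normal element $\Omega$.

Put
$$
E_{ij}=M_{ij}-q_1^{-1}p_ip_j\,\varphi(M_{ij})\ \in\ T_{m-1}=D_{m-1}.
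$$
Each of (2), (3) and (4) is equivalent to the vanishing of all the $E_{ij}$:

- Condition (2) reads $\Omega E_{ij}=0$, and $K_{m-1}=0$ by Theorem B(i).
- Condition (3) is the equation $E_{ij}=0$ read one word at a time.
- For condition (4), note that $w-q_1^{-1}\varphi(w)=\sum_{i,j}x_iE_{ij}x_j$.

Now suppose that the conditions hold. The remaining assertions are routine.

*Growth.* We have $h_D=h_A/(1-t^m)$, so $\dim A_j\le\dim D_j\le\sum_{i\le j}\dim A_i$. Hence $D$ has polynomial growth if and only if $A$ does.

*Noetherianity.* Quotients of noetherian rings are noetherian. Conversely, a connected graded algebra is left (right) noetherian if its quotient by a homogeneous normal element of positive degree is [ATV, Lemma 8.2].

*Domains.* Any two nonzero homogeneous elements of $D$ can be written as $\Omega^ia$ and $b\Omega^j$ with $a,b\notin(\Omega)$. If $A$ is a domain, then $ab\ne0$, so $\Omega^iab\,\Omega^j\neq0$. Hence $D$ is a domain. ∎

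This deduction uses nothing about $Q$ except $Q(x_1)=q_1x_1$. It therefore also covers the block-diagonal case noted in [CKS, Remark 4.3].
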